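\documentclass[12pt, oneside]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Adj}{\operatorname{Adj}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hom}{\mathcal{H}}
\newcommand{\Cl}{\mathcal{C}}

\title{Injectivity almost everywhere and homeomorphic minimizers in nonlinear elasticity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
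We give short proofs of corrected forms of two theorems of Molchanova and Vodop$'$yanov: the almost everywhere injectivity of weak limits of $W^1_{n-1}$-homeomorphisms with integrable inner distortion, and the existence of homeomorphic minimizers of polyconvex energies with $n$-growth. Both follow from one observation: if such a limit identifies two points, then it identifies all points but at most one. The original statements are false without further hypotheses, and two examples show why our additions are needed.

\medskip
\noindent{\it Keywords:} finite distortion, injectivity almost everywhere, nonlinear elasticity, polyconvexity, oscillation lemma.

\noindent{\it Mathematics Subject Classification} (2020): Primary: 30C65; Secondary: 46E35, 74B20.
\end{abstract}

\section*{Introduction}

An equilibrium of a hyperelastic body $\Omega\subset\R^n$, $n\geq2$, is sought as a minimizer of the energy
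\[
I(\varphi)=\int\limits_\Omega W(x,D\varphi)\,dx .
\]
By the work of J.~Ball \cite{Ball77}, polyconvexity of $W$ makes $I$ lower semicontinuous. It is a separate matter to show that the limit of a minimizing sequence is one-to-one. Classical ways to do so are found in \cite{Ball81,CN}.

Another way is to work with homeomorphisms and to control their distortion coefficients
\[
K_O(x,\varphi)=\frac{|D\varphi(x)|^n}{J(x,\varphi)},
\qquad
K_I(x,\varphi)=\frac{|\Adj D\varphi(x)|^n}{J(x,\varphi)^{n-1}} .
\]
T.~Iwaniec and J.~Onninen \cite{IO09,IO11} proved that, for suitable domains, a weak $W^1_n$-limit of homeomorphisms with $K_I$ bounded in $L_1$ is a homeomorphism. They treat the mappings and their inverses in parallel, and obtain continuous extensions to the boundary and global moduli of continuity. For later work on weak limits see \cite{BHM,DHM}, and for a recent existence theorem under stronger coercivity see \cite{DS}.

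A.~Molchanova and S.~Vodop$'$yanov \cite{MV} consider homeomorphisms between bounded Lipschitz domains $\Omega$ and $\Omega'$, and make two assertions.\footnote{Statements and numbering refer to the arXiv text of \cite{MV}.} The first (Theorem~2.1 there) is that a weak $W^1_{n-1,\loc}$-limit is injective almost everywhere (a.e.) if the pullback operators on $(n-1)$-forms are uniformly bounded. The second (Theorem~3.2 there) is that a polyconvex energy with $W(x,F)\geq\alpha|F|^n+g(x)$ has a minimizer in the class $\Hom(n-1,s,M)$, $s>1$, defined by
\[
K_O(\cdot,\varphi)\in L_{n-1}(\Omega),\qquad \|K_I(\cdot,\varphi)\mid L_s(\Omega)\|\leq M .
\]
Their proofs use composition operators, an additive set function, a covering argument for the Luzin $\mathcal N^{-1}$-property, and the openness theorem of \cite{Raj}.

\emph{Neither assertion is true as printed.} M\"obius self-maps of a ball can converge to a constant, and this refutes both (Example~\ref{ex:mobius}). In addition, the condition $K_O\in L_{n-1}$ carries no bound and can be lost in the limit when $s<(n-1)^2$ (Example~\ref{ex:outer}). We prove that nothing else can go wrong. Let us say that a sequence \emph{collapses} if it has a subsequence converging locally uniformly to a constant.

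\begin{theorem*}[Theorems~\ref{thm:inj} and~\ref{thm:exist} below]
Under the hypotheses of the first assertion, the limit is either constant or injective a.e.

Under the hypotheses of the second assertion, with any $s\geq1$, a minimizer exists if and only if some minimizing sequence does not collapse and has $K_O$ bounded in $L_{n-1}$. The bound is automatic if $s\geq(n-1)^2$, and it is not needed if the condition on $K_O$ is deleted from the class. Collapse is no obstacle if $\Omega$ is not homeomorphic to a ball, or if some admissible deformation has energy at most $\int_\Omega W(x,0)\,dx$, or if boundary values are prescribed.
\end{theorem*}

The main step is Lemma~\ref{lem:key}. If $\varphi_k(a)$ and $\varphi_k(b)$ have a common limit $p$, we surround them by a small sphere whose preimage is also small. These preimages shrink to a point, and a point cannot separate a domain. The argument does not distinguish $p\in\Omega'$ from $p\in\partial\Omega'$, the case that takes most of the work in \cite{MV}. It uses none of the four tools listed above, and no continuity up to the boundary.

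The ingredients are not new. The alternative ``injective or constant'' is classical for quasiconformal mappings \cite[\S21]{Vai}; see \cite{ST} for locally uniform limits under modulus inequalities. The use of the oscillation lemma for the inverse mappings is taken from \cite{IO09,IO11,MV}. The need for a normalization in simply connected domains is pointed out in \cite{IO12}. What we contribute is the short route through Lemma~\ref{lem:key} and the corrected statements.

Section~\ref{sec:fd} proves two known lemmas, so that only classical facts have to be quoted. Section~\ref{sec:inj} treats injectivity, Section~\ref{sec:el} the existence theorem, and Section~\ref{sec:ex} the examples.

\section{Mappings with finite distortion}\label{sec:fd}

Throughout, $n\geq2$, all domains are bounded, and all homeomorphisms are onto. A Lipschitz domain is one that lies locally on one side of a Lipschitz graph. We write $|F|$ for the operator norm, $F\Adj F=(\det F)\,{\rm Id}$, and $J(x,\varphi)=\det D\varphi(x)$. A mapping $\varphi\in W^1_{1,\loc}$ has \emph{finite distortion} if $D\varphi=0$ a.e.\ on the zero set of $J$. On that set we put $K_O=K_I=1$. If $J\geq0$, then $K_O\leq K_I^{n-1}$.

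We use the following standard facts about a homeomorphism $\varphi\colon\Omega\to\Omega'$.
\begin{itemize}
\item \emph{Area formula} \cite{Haj}. If $\varphi\in W^1_{1,\loc}$, there is a Borel null set $\Sigma$ such that $\int_\Omega (h\circ\varphi)|J|\,dx=\int_{\varphi(\Omega\setminus\Sigma)}h\,dy$ for all Borel $h\geq0$.
\item \emph{Luzin property} \cite[Chapter~4]{HK}. If $\varphi\in W^1_{n,\loc}$, then $\varphi$ maps null sets to null sets.
\item \emph{Degree} \cite{FG}. There is $\sigma=\pm1$ such that $\deg(\varphi,U,y)=\sigma\chi_{\varphi(U)}(y)$ for all open $U\Subset\Omega$ and $y\notin\varphi(\partial U)$.
\end{itemize}
The first two facts show that
\begin{equation}\label{eq:J}
J(x,\varphi)\neq0\ \text{a.e.}\quad\text{if }\varphi\in W^1_n(\Omega)\text{ and }\varphi^{-1}\in W^1_n(\Omega').
\end{equation}
Indeed, if $Z$ is the zero set of $J$, then $\varphi(Z\setminus\Sigma)$ is null, and so is its image under $\varphi^{-1}$.

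Our basic hypothesis is that, for all $\eta\in C_0^\infty(\Omega';\R^n)$,
\begin{equation}\label{eq:P}
\int\limits_\Omega\big|\Adj D\varphi(x)\,\eta(\varphi(x))\big|\,dx\leq L\,\|\eta\mid L_{\frac n{n-1}}(\Omega')\| .
\end{equation}

\begin{remark}\label{rem:P}
When $(n-1)$-forms are identified with vector fields, the pullback of $\eta$ is $\Adj D\varphi\,(\eta\circ\varphi)$. So \eqref{eq:P} says that the pullback is bounded from $L_{n/(n-1)}$ to $L_1$. Since $|\Omega|<\infty$, this follows from the hypothesis of \cite[Theorem~2.1]{MV}, which is boundedness into $L_{r/(n-1)}$ for some $r\in[n-1,n]$.

If $\varphi$ has finite distortion and $J\geq0$, then $|\Adj D\varphi|=K_I^{1/n}J^{(n-1)/n}$ a.e. H\"older's inequality and the area formula then give \eqref{eq:P} with $L=\|K_I\mid L_1(\Omega)\|^{1/n}$.
\end{remark}

The next lemma is known; see \cite{Onn,CHM,Vod}. Its proof uses the familiar $BV$ estimate for the degree, cf.\ \cite{Sve,MQY,HKM}.

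\begin{lemma}\label{lem:inv}
Let a homeomorphism $\varphi\colon\Omega\to\Omega'$ of class $W^1_{n-1,\loc}$ satisfy \eqref{eq:P}. Then $\psi=\varphi^{-1}\in W^1_n(\Omega')$, and $\|\nabla\psi^i\mid L_n(\Omega')\|\leq L$ for each component $\psi^i$.
\end{lemma}

\begin{proof}
Fix $u\in C_0^\infty(\Omega)$, $u\geq0$. Choose mollifications $f_j$ that converge to $\varphi$ uniformly on $\supp u$ and satisfy $\sum_j\|\Adj Df_j-\Adj D\varphi\mid L_1(\supp u)\|<\infty$. Put $U_t=\{u>t\}$ and $S_t=\{u=t\}$. For almost every $t>0$:
\begin{itemize}
\item $S_t=\partial U_t$ is smooth, with outer normal $\nu=-\nabla u/|\nabla u|$ (Sard's theorem);
\item $|\varphi(S_t)|=0$, because these compact sets are pairwise disjoint;
\item $\Adj Df_j\to\Adj D\varphi$ in $L_1(S_t)$, by the coarea formula.
\end{itemize}
Fix such a $t$, and let $d_j=\deg(f_j,U_t,\cdot)\in L_1(\R^n)$. For $\eta\in C_0^\infty(\R^n;\R^n)$, the change of variables formula and the Piola identity give
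\[
\int\limits_{\R^n}d_j\Div\eta\,dy
=\int\limits_{U_t}(\Div\eta)(f_j)\,J(x,f_j)\,dx
=\int\limits_{S_t}\nu\cdot\Adj Df_j\,(\eta\circ f_j)\,dS .
\]
Hence the $d_j$ have bounded total variations, and by the Sobolev inequality they are bounded in $L_{n/(n-1)}(\R^n)$. The degree is stable under uniform convergence, so $d_j\to\sigma\chi_{\varphi(U_t)}$ outside the null set $\varphi(S_t)$. The convergence is therefore also weak in $L_{n/(n-1)}$, and
\[
\sigma\int\limits_{\varphi(U_t)}\Div\eta\,dy=\int\limits_{S_t}\nu\cdot\Adj D\varphi\,(\eta\circ\varphi)\,dS .
\]
Integration over $t>0$ yields
\[
\sigma\int\limits_{\Omega'}(u\circ\psi)\Div\eta\,dy=-\int\limits_\Omega\nabla u\cdot\Adj D\varphi\,(\eta\circ\varphi)\,dx .
\]
Given $\eta\in C_0^\infty(\Omega';\R^n)$, take $u=x_i+{\rm const}$ near $\psi(\supp\eta)$. By \eqref{eq:P}, $|\int\psi^i\Div\eta\,dy|\leq L\|\eta\mid L_{n/(n-1)}\|$, and the lemma follows by duality.
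\end{proof}

The second lemma is the oscillation estimate of Courant--Lebesgue and Gehring \cite{Geh}. We need it for spheres $S(p,r)$ that may leave the domain.

\begin{lemma}\label{lem:osc}
Let $X$ be a Lipschitz domain and let $f\in W^1_n(X;\R^n)$ be continuous. For all $p\in\R^n$ and $\delta\in(0,1)$ there is $r\in(\delta,\sqrt\delta)$ with
\[
\diam f\big(X\cap S(p,r)\big)\leq C(X)\,\|f\mid W^1_n(X)\|\,\big(\ln\tfrac1\delta\big)^{-1/n}.
\]
In particular, homeomorphisms bounded in $W^1_n(X)$ are locally equicontinuous.
\end{lemma}

\begin{proof}
Extend $f$ to $\tilde f\in W^1_n(\R^n)$ with a comparable norm \cite[Chapter~VI]{Stein}. For almost every $r$, Morrey's inequality on the $(n-1)$-dimensional sphere gives
\[
\Big(\operatorname*{ess\,osc}_{S(p,r)}\tilde f\Big)^n\leq c_n\,r\int\limits_{S(p,r)}|D\tilde f|^n\,dS .
\]
The left side is at least $(\diam f(X\cap S(p,r)))^n$, since $f$ is continuous and $X\cap S(p,r)$ is open in the sphere. Now average over $(\delta,\sqrt\delta)$ with respect to $dr/r$, a measure of total mass $\frac12\ln\frac1\delta$. For the last claim, note that $\diam f(B)\leq\diam f(\partial B)$ when $f$ is a homeomorphism and $B\Subset X$ is a ball.
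\end{proof}

\section{Almost-everywhere injectivity}\label{sec:inj}

A mapping is \emph{injective a.e.} if its restriction to some set of full measure is injective.

\begin{theorem}\label{thm:inj}
Let $\Omega$ be a domain and $\Omega'$ a Lipschitz domain. Suppose that homeomorphisms $\varphi_k\colon\Omega\to\Omega'$ converge weakly in $W^1_{n-1,\loc}(\Omega)$ to $\varphi_0$ and satisfy \eqref{eq:P} with a common constant $L$. Then $\varphi_0$ is either constant a.e.\ or injective a.e.
\end{theorem}

By Remark~\ref{rem:P}, this covers the setting of \cite[Theorem~2.1]{MV}, as well as sequences with finite distortion, $J\geq0$, and $K_I$ bounded in $L_1$. The theorem itself assumes nothing about $\partial\Omega$ or the signs of the Jacobians.

\begin{lemma}\label{lem:key}
Let $h_k\colon Y\to X$ be homeomorphisms of a domain $Y$ onto a Lipschitz domain $X$, with $h_k^{-1}$ bounded in $W^1_n(X)$. Suppose that $h_k(a)\to p$ and $h_k(b)\to p$ for two distinct points $a,b\in Y$. Then a subsequence of $h_k$ converges to $p$ at all points of $Y$ but at most one.
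\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:osc} to $h_k^{-1}$ with $\delta=|h_k(a)-p|+|h_k(b)-p|$, which is positive and tends to zero. We obtain radii $r_k\to0$ such that $h_k(a),h_k(b)\in B(p,r_k)$ and the sets
\[
T_k=\{z\in Y:|h_k(z)-p|=r_k\}
\]
satisfy $\diam T_k\to0$. After passing to a subsequence, there is $q\in\overline Y$ such that each neighborhood of $q$ contains $T_k$ for all large $k$. One of the points $a,b$ differs from $q$, say $a$.

Let $z\in Y\setminus\{q\}$. As $n\geq2$, we can join $z$ to $a$ by a path in $Y\setminus\{q\}$. For large $k$ this path misses $T_k$. Thus the continuous function $|h_k-p|$ is less than $r_k$ at $a$ and never equals $r_k$ on the path. Hence $|h_k(z)-p|<r_k\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
By the Rellich theorem, a subsequence of $\varphi_k$ converges to $\varphi_0$ at every point of a set $E$ of full measure. By Lemma~\ref{lem:inv}, the inverses are bounded in $W^1_n(\Omega')$. If $\varphi_0$ is not injective on $E$, then Lemma~\ref{lem:key} shows that it is constant on $E$ minus at most one point.
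\end{proof}

\section{Elasticity}\label{sec:el}

\subsection{Polyconvexity}

Let $F_\#$ be the list of all minors of an $n\times n$ matrix $F$, and let $D$ be a convex set containing $F_\#$ whenever $\det F\geq0$. We quote the weak continuity of minors.

\begin{theorem}[\cite{Resh,Ball77}; \cite{Mul} for the Jacobian]\label{thm:minors}
If $\varphi_k\to\varphi_0$ weakly in $W^1_n(\Omega)$ and $J(x,\varphi_k)\geq0$ a.e., then $(D\varphi_k)_\#\to(D\varphi_0)_\#$ weakly in $L_1(K)$ for every compact $K\subset\Omega$.
\end{theorem}

As in \cite{GI}, we also use that both distortion coefficients are convex functions of the minors on the set where the determinant is positive. Indeed, $t|A/t|^m$ is convex in $(A,t)$ for $t>0$ and $m\geq1$, and
\begin{equation}\label{eq:convex}
\frac{|A|^n}{t^{n-1}}=t\,\Big|\frac At\Big|^n,
\qquad
\frac{|F|^n}{t}=\bigg(t\,\Big|\frac Ft\Big|^{\frac n{n-1}}\bigg)^{n-1}.
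\end{equation}

\subsection{Existence theorem}

Let $\Omega$ and $\Omega'$ be Lipschitz domains. For almost all $x\in\Omega$ and all $F$ with $\det F\geq0$ we assume:

\medskip
{\bf (a) polyconvexity:} $W(x,F)=G(x,F_\#)$, where $G\colon\Omega\times D\to\R\cup\{+\infty\}$ is measurable in the first variable, and continuous and convex in the second;

{\bf (b) coercivity:} $W(x,F)\geq\alpha|F|^n+g(x)$, where $\alpha>0$ and $g\in L_1(\Omega)$.
\medskip

For $1\leq s\leq\infty$ and $M>0$, let $\A(s,M)$ consist of the homeomorphisms $\varphi\colon\Omega\to\Omega'$ of class $W^1_1(\Omega)$ with finite distortion such that
\[
J(x,\varphi)\geq0\ \text{a.e.},\qquad I(\varphi)<\infty,\qquad\|K_I(\cdot,\varphi)\mid L_s(\Omega)\|\leq M .
\]
Write $\kappa(\varphi)=\|K_O(\cdot,\varphi)\mid L_{n-1}(\Omega)\|$. The class of \cite{MV} is
\[
\Hom(n-1,s,M)=\{\varphi\in\A(s,M):\kappa(\varphi)<\infty\}.
\]

\begin{theorem}[Existence theorem]\label{thm:exist}
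Assume {\bf (a)} and {\bf (b)}.
\begin{enumerate}
\item The energy $I$ attains its infimum on $\Hom(n-1,s,M)$ if and only if there is a minimizing sequence $\varphi_k$ that does not collapse and has $\sup_k\kappa(\varphi_k)<\infty$.

\item Let $\Cl\neq\emptyset$ be $\A(s,M)$, or $\{\varphi\in\A(s,M):\kappa(\varphi)\leq N\}$ for some $N$, or $\Hom(n-1,s,M)$ with $s\geq(n-1)^2$. Then $I$ attains its infimum on $\Cl$ under either of the conditions
\begin{itemize}
\item[\rm(i)] $I(\varphi)\leq\int_\Omega W(x,0)\,dx$ for some $\varphi\in\Cl$;
\item[\rm(ii)] $\Omega$ is not homeomorphic to a ball.
\end{itemize}

\item With $\Cl$ as above and without {\rm(i)} or {\rm(ii)}, $I$ attains its infimum on the set of $\varphi\in\Cl$ having a given nonconstant trace on $\partial\Omega$, if this set is nonempty.
\end{enumerate}
\end{theorem}

Condition (i) is automatic when $W(x,F)\to\infty$ as $\det F\to0_+$. In the plane, the restriction $s\geq(n-1)^2$ is void.

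\subsection{Proof of the existence theorem}

\begin{lemma}\label{lem:comp}
Let $\varphi_k\in\A(s,M)$ and $\sup_kI(\varphi_k)<\infty$. Then a subsequence converges locally uniformly and weakly in $W^1_n(\Omega)$ to a mapping $\varphi_0$ with $I(\varphi_0)\leq\varlimsup I(\varphi_k)$. Either $\varphi_0$ is constant, or $\varphi_0\in\A(s,M)$ and $\kappa(\varphi_0)\leq\varlimsup\kappa(\varphi_k)$.
\end{lemma}

\begin{proof}
\emph{The limit is a constant or a homeomorphism.}
By {\bf (b)}, the $\varphi_k$ are bounded in $W^1_n(\Omega)$. By Remark~\ref{rem:P} and Lemma~\ref{lem:inv}, the $\psi_k=\varphi_k^{-1}$ are bounded in $W^1_n(\Omega')$. By Lemma~\ref{lem:osc} and the Arzel\`a--Ascoli theorem, we may assume that $\varphi_k\to\varphi_0$ and $\psi_k\to\psi_0$ locally uniformly and weakly in $W^1_n$. The limits are continuous, so by Lemma~\ref{lem:key} each of them is injective or constant.

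Suppose that $\varphi_0$ is injective. By invariance of domain, $\varphi_0(\Omega)$ lies in the interior of $\overline{\Omega'}$, which is $\Omega'$. We may therefore pass to the limit in $\psi_k\circ\varphi_k={\rm id}$ and get $\psi_0\circ\varphi_0={\rm id}$. Then $\psi_0$ is not constant, hence it is injective, and the same argument gives $\psi_0(\Omega')\subset\Omega$ and $\varphi_0\circ\psi_0={\rm id}$. Thus $\varphi_0$ is a homeomorphism of $\Omega$ onto $\Omega'$.

\emph{Semicontinuity.}
Here we follow \cite{Ball77}. Theorem~\ref{thm:minors} gives $J(x,\varphi_0)\geq0$ a.e. Mazur's lemma, applied on an exhaustion of $\Omega$, provides finite convex combinations
\[
\sum_{k\geq j}\lambda_{jk}(D\varphi_k)_\#\longrightarrow(D\varphi_0)_\#\quad\text{a.e.\ as }j\to\infty .
\]
By {\bf (a)},
\[
W(x,D\varphi_0)\leq\varliminf_{j\to\infty}\sum_{k\geq j}\lambda_{jk}W(x,D\varphi_k)\quad\text{a.e.}
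\]
Since $W\geq g$, Fatou's lemma gives $I(\varphi_0)\leq\varlimsup I(\varphi_k)$.

If $\varphi_0$ is a homeomorphism, then by \eqref{eq:J} the Jacobians of $\varphi_0$ and of all $\varphi_k$ are positive a.e. In particular, $\varphi_0$ has finite distortion. By \eqref{eq:convex}, the last displayed inequality holds with $K_I$ or $K_O$ in place of $W$. Fatou's lemma and Minkowski's inequality give $\|K_I(\cdot,\varphi_0)\mid L_s(\Omega)\|\leq M$ and $\kappa(\varphi_0)\leq\varlimsup\kappa(\varphi_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
In assertion~1, sufficiency is Lemma~\ref{lem:comp}. For necessity, take all $\varphi_k$ equal to a minimizer.

For the other two assertions, note that $\Hom(n-1,s,M)=\A(s,M)$ when $s\geq(n-1)^2$, because $K_O^{n-1}\leq K_I^{(n-1)^2}$. Apply Lemma~\ref{lem:comp} to a minimizing sequence. If $\varphi_0$ is not constant, then it lies in $\Cl$ and $I(\varphi_0)\leq\inf I$. The trace operator is weakly continuous, so prescribed traces pass to the limit and exclude a constant. This proves assertion~3, and reduces assertion~2 to the case $\varphi_0\equiv p$.

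In that case $\int_\Omega W(x,0)\,dx=I(\varphi_0)\leq\inf_{\Cl}I$. So under (i), the mapping $\varphi$ named there is itself a minimizer.

Finally, we show that $\varphi_0\equiv p$ contradicts (ii). Call an open set homeomorphic to $\R^n$ a cell. As $\Omega'$ is Lipschitz, $p$ has a neighborhood $V$ such that $V\cap\Omega'$ is a cell. If $K\subset\Omega$ is compact, then $\varphi_k(K)\subset V\cap\Omega'$ for large $k$, so $\varphi_k(K)$ lies in a cell $Q\Subset V\cap\Omega'$. Thus $K$ lies in the cell $\varphi_k^{-1}(Q)\Subset\Omega$. It follows that $\Omega$ is an increasing union of cells. By Brown's theorem \cite{Brown}, such a union is a cell.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Collapse]\label{ex:mobius}
Let $\Omega=\Omega'=B$ be the unit ball, and let $a_k=(1-\frac1k)e_1$. The M\"obius self-maps of $B$
\[
\varphi_k(x)=\frac{(1-|a_k|^2)(x-a_k)-|x-a_k|^2a_k}{1-2x\cdot a_k+|x|^2|a_k|^2}
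\]
preserve orientation and satisfy
\[
K_O=K_I=1,\qquad\int\limits_B|D\varphi_k|^n\,dx=|B|,\qquad|D\varphi_k(x)|\leq\frac{1-|a_k|^2}{(1-|x|)^2}.
\]
Since $\varphi_k(0)=-a_k$, they converge to the constant $-e_1$ locally uniformly and weakly in $W^1_n(B)$. By conformality, the pullbacks of $(n-1)$-forms are isometries of $L_{n/(n-1)}$. All hypotheses of \cite[Theorem~2.1]{MV} hold, but the limit is not injective a.e.

Now take the convex function $W(F)=|F|^n+|F|$, any $s\geq1$, and $M\geq|B|^{1/s}$. Then $\varphi_k\in\Hom(n-1,s,M)$. The functions $|D\varphi_k|$ are bounded in $L_n$ and tend to zero pointwise, hence in $L_1$. So $I(\varphi_k)\to|B|$. On the other hand, every $\varphi\in\A(s,M)$ satisfies
\[
I(\varphi)>\int\limits_B|D\varphi|^n\,dx\geq\int\limits_BJ(x,\varphi)\,dx=|B|
\]
by the area formula and the Luzin property. The infimum is not attained, so \cite[Theorem~3.2]{MV} fails for every $n$ and $s$.
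\end{example}

\begin{example}[Loss of integrability of $K_O$]\label{ex:outer}
Let $n\geq3$, $1\leq s<(n-1)^2$, and $\beta=(n-1)^{-2}$. Take $\Omega=\Omega'=(0,1)\times R$, where $R\subset\R^{n-1}$ is a spherical shell. Let $f_0(t)=t^{1-\beta}$, and let $f_k$ be obtained from $f_0$ by linear interpolation on $[0,\frac1k]$. Put
\[
\varphi_k(x)=(f_k(x_1),x_2,\dots,x_n),\qquad k\geq0 .
\]
We have $\frac34\leq f_k'(t)\leq t^{-\beta}$. Where $f_k'\geq1$, the distortion coefficients are $K_I=f_k'$ and $K_O=(f_k')^{n-1}$; elsewhere they are at most $(4/3)^{n-1}$. Since $s\beta<1$ and $n\beta<1$, the norms $\|K_I(\cdot,\varphi_k)\mid L_s\|$ are bounded by some $M$, and $D\varphi_k\to D\varphi_0$ in $L_n$.

The function $W(x,F)=|F-D\varphi_0(x)|^n$ satisfies {\bf (a)} and {\bf (b)}. For $k\geq1$ the mappings $\varphi_k$ are bi-Lipschitz, so they lie in $\Hom(n-1,s,M)$, and $I(\varphi_k)\to0$. A minimizer $\varphi$ would therefore have $D\varphi=D\varphi_0$. But then $K_O^{n-1}$ would be comparable to $1/x_1$, which is not integrable.

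Both (i) and (ii) hold in this example. Thus the bound $s\geq(n-1)^2$ in Theorem~\ref{thm:exist} is sharp.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ball77} J.~M. Ball, Convexity conditions and existence theorems in nonlinear elasticity, \emph{Arch. Rational Mech. Anal.} 63 (1977), 337--403.

\bibitem{Ball81} J.~M. Ball, Global invertibility of Sobolev functions and the interpenetration of matter, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 88 (1981), 315--328.

\bibitem{BHM} O. Bouchala, S. Hencl, A. Molchanova, Injectivity almost everywhere for weak limits of Sobolev homeomorphisms, arXiv:1912.05413.

\bibitem{Brown} M. Brown, The monotone union of open $n$-cells is an open $n$-cell, \emph{Proc. Amer. Math. Soc.} 12 (1961), 812--814.

\bibitem{CN} P.~G. Ciarlet, J. Ne\v{c}as, Injectivity and self-contact in nonlinear elasticity, \emph{Arch. Rational Mech. Anal.} 97 (1987), 171--188.

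\bibitem{CHM} M. Cs\"ornyei, S. Hencl, J. Mal\'y, Homeomorphisms in the Sobolev space $W^{1,n-1}$, \emph{J. Reine Angew. Math.} 644 (2010), 221--235.

\bibitem{DHM} A. Dole\v{z}alov\'a, S. Hencl, J. Mal\'y, Weak limit of homeomorphisms in $W^{1,n-1}$ and (INV) condition, \emph{Arch. Ration. Mech. Anal.} 247 (2023); arXiv:2112.08041.

\bibitem{DS} S. Dutta, A. Schl\"omerkemper, Existence of homeomorphic minimizers via mappings of finite distortion in compressible magnetoelasticity, arXiv:2608.13323.

\bibitem{FG} I. Fonseca, W. Gangbo, \emph{Degree Theory in Analysis and Applications}, Clarendon Press, 1995.

\bibitem{Geh} F.~W. Gehring, Rings and quasiconformal mappings in space, \emph{Trans. Amer. Math. Soc.} 103 (1962), 353--393.

\bibitem{GI} F.~W. Gehring, T. Iwaniec, The limit of mappings with finite distortion, \emph{Ann. Acad. Sci. Fenn. Math.} 24 (1999), 253--264.

\bibitem{Haj} P. Haj{\l}asz, Change of variables formula under minimal assumptions, \emph{Colloq. Math.} 64 (1993), 93--101.

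\bibitem{HKM} S. Hencl, A. Kauranen, J. Mal\'y, On distributional adjugate and derivative of the inverse, arXiv:1904.04574.

\bibitem{HK} S. Hencl, P. Koskela, \emph{Lectures on Mappings of Finite Distortion}, Lecture Notes in Math. 2096, Springer, 2014.

\bibitem{IO09} T. Iwaniec, J. Onninen, Hyperelastic deformations of smallest total energy, \emph{Arch. Ration. Mech. Anal.} 194 (2009), 927--986.

\bibitem{IO11} T. Iwaniec, J. Onninen, Deformations of finite conformal energy: boundary behavior and limit theorems, \emph{Trans. Amer. Math. Soc.} 363 (2011), 5605--5648.

\bibitem{IO12} T. Iwaniec, J. Onninen, The weak and strong closures of Sobolev homeomorphisms are the same, arXiv:1201.3864.

\bibitem{MV} A.~O. Molchanova, S.~K. Vodop$'$yanov, Injectivity almost everywhere and mappings with finite distortion in nonlinear elasticity, arXiv:1704.08022; \emph{Calc. Var. Partial Differential Equations} 59 (2020), Paper~17.

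\bibitem{Mul} S. M\"uller, Higher integrability of determinants and weak convergence in $L^1$, \emph{J. Reine Angew. Math.} 412 (1990), 20--34.

\bibitem{MQY} S. M\"uller, T. Qi, B.~S. Yan, On a new class of elastic deformations not allowing for cavitation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 11 (1994), 217--243.

\bibitem{Onn} J. Onninen, Regularity of the inverse of spatial mappings with finite distortion, \emph{Calc. Var. Partial Differential Equations} 26 (2006), 331--341.

\bibitem{Raj} K. Rajala, Remarks on the Iwaniec--\v{S}ver\'ak conjecture, \emph{Indiana Univ. Math. J.} 59 (2010), 2027--2039.

\bibitem{Resh} Yu.~G. Reshetnyak, \emph{Space Mappings with Bounded Distortion}, Amer. Math. Soc., 1989.

\bibitem{ST} E. Sevost$'$yanov, V. Targonskii, On convergence of homeomorphisms with inverse modulus inequality, arXiv:2406.02692.

\bibitem{Stein} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

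\bibitem{Sve} V. \v{S}ver\'ak, Regularity properties of deformations with finite energy, \emph{Arch. Rational Mech. Anal.} 100 (1988), 105--127.

\bibitem{Vai} J. V\"ais\"al\"a, \emph{Lectures on $n$-Dimensional Quasiconformal Mappings}, Lecture Notes in Math. 229, Springer, 1971.

\bibitem{Vod} S.~K. Vodop$'$yanov, Regularity of mappings inverse to Sobolev mappings, \emph{Sb. Math.} 203 (2012), 1383--1410.

\end{thebibliography}

\end{document}
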